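\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf{Remark}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\id}{\underline{0}}

\begin{document}

\title[A short proof of the Fatou theorem and its converse]{A short proof of the Fatou theorem and its converse for positive eigenfunctions on Harmonic $NA$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be a positive eigenfunction of the Laplace--Beltrami operator on a Harmonic $NA$ group, with eigenvalue $\beta^2-\rho^2$, $\beta>0$. Ray and Sarkar showed that $a^{\beta-\rho}u$ tends to $L$ in one admissible domain at a boundary point, or in all of them, exactly when the boundary measure of $u$ has strong derivative $L$ there. We give a short proof of their theorem by taking limits of measures instead of limits of eigenfunctions. Both implications then follow from one uniqueness statement, which is proved by Fatou's lemma. Normal families, elliptic regularity and admissible maximal functions are not needed.
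\end{abstract}
\maketitle

\section{Introduction}
All measures in this note are positive Borel measures that are finite on compact sets. A positive harmonic function on the half space $\R^{l+1}_+$ can be written as
\begin{equation*}
u(x,y)=\kappa y+c_l\int_{\R^l}\frac{y}{(y^2+\|x-\xi\|^2)^{\frac{l+1}{2}}}\,d\mu(\xi),
\end{equation*}
with $\kappa\geq0$, and it is an old problem to read off from $\mu$ the behavior of $u$ at one prescribed boundary point. For $l=1$, Fatou \cite{F} deduced the existence of a boundary limit from the differentiability of $\mu$, and Loomis \cite{L} proved the converse. In higher dimensions, limits along the normal were treated by Rudin \cite{Ru}, and nontangential limits by Ramey and Ullrich.

\begin{theorem}[{\cite[Theorem 2.2]{RU}}]\label{euclid}
Let $u$ and $\mu$ be as above, $x_0\in\R^l$ and $0\leq L<\infty$. In order that $u$ tend to $L$ nontangentially at $x_0$, it is necessary and sufficient that $\mu(x_0+rB)/|rB|\to L$ as $r\to0$, for each open ball $B\subset\R^l$.
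\end{theorem}

One calls $L$ the strong derivative of $\mu$ at $x_0$. Theorem \ref{euclid} was extended beyond the positive case by Brossard and Chevalier \cite{BC}, and to other elliptic operators by Logunov \cite{Lo}. Ray and Sarkar \cite[Theorem 4.2]{RS} proved its analogue for positive eigenfunctions on Harmonic $NA$ groups, with the admissible domains of Kor\'anyi \cite{K} in place of cones. Our purpose is to give a simpler proof of their result, which is stated in full as Theorem \ref{main} below.

The proof in \cite{RS}, which is patterned on \cite{RU}, extracts a limit from the dilates of the eigenfunction. It obtains the limit from an estimate for the admissible maximal function and B\"ar's version \cite{B} of Montel's theorem, applied to an auxiliary elliptic operator. It identifies the limit by analytic elliptic regularity in one implication, and through the representation theorem of Damek and Ricci in the other. To return from functions to measures it uses a weighted approximation and duality argument \cite[Lemmas 2.4--2.7 and 3.1]{RS}, followed by a lemma of Sarkar \cite[Lemma 4.3]{S}. The maximal estimate, the auxiliary operator and B\"ar's theorem appear again in the later work of Dewan \cite{D} on sectorial limits.

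We use none of these steps, and extract a limit $\nu$ directly from the dilates of the boundary measure. The Poisson integrals converge with the measures, because the kernel decays faster than integrability requires. The two hypotheses of the theorem then lead to one equation,
\begin{equation*}
\nu\ast\phi_a\equiv L\quad\text{for all }a>0.
\end{equation*}
If the strong derivative exists, $\phi$ is the normalized indicator function of a ball. If the limit exists in one admissible domain, $\phi$ is the generalized Poisson kernel. Here the equation spreads beyond the domain by the identity theorem in the single variable $a$, since every vertical line enters the domain. Finally, for any nonnegative $\phi$ of integral one, Fatou's lemma shows in a few lines that $\nu$ must be $L$ times the Haar measure.

The idea of dilating at the boundary point, and of relating the strong derivative to weak* convergence of the dilates, is due to Ramey and Ullrich \cite{RU}; see also \cite{BC,Lo}. The limits $\nu$ are the counterparts on $N$ of the tangent measures of Preiss \cite{P}. From \cite{RS} we keep the reduction to a finite measure, the lower bound for the Poisson integral by an average over a ball, and the rescaling of an admissible sequence to height one.

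Section 2 fixes the notation and records an estimate for the kernel. Section 3 contains three lemmas, and Section 4 the proof of the theorem. The letter $C$, with subscripts when useful, stands for a positive constant which may vary from line to line and may always depend on $N$ and $\beta$.

\section{Preliminaries on Harmonic $NA$ groups}
Our normalizations are those of \cite{RS}; background can be found in \cite{DR,FS}. Let $N$ be a group of Heisenberg type. We identify it with its Lie algebra $\mathfrak v\oplus\mathfrak z$, where $\mathfrak z$ is the centre, so that
\begin{equation*}
(X,Z)(X',Z')=\left(X+X',Z+Z'+\tfrac12[X,X']\right),
\end{equation*}
and we write $\id$ for the identity. The maps $\delta_a(X,Z)=(\sqrt a X,aZ)$, $a\in A=(0,\infty)$, are automorphisms of $N$. The resulting semidirect product $S=NA$, with its standard left-invariant metric, is a Harmonic $NA$ group. Its points are written $(n,a)$, and its Laplace--Beltrami operator is $\mathcal L$. Put $Q=2\rho=\frac12\dim\mathfrak v+\dim\mathfrak z$. Lebesgue measure $m$ on $N$ is invariant under translations and inversion, and $m(\delta_aE)=a^Qm(E)$.

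The function $d(X,Z)=(\|X\|^4+16\|Z\|^2)^{1/2}$ satisfies
\begin{equation*}
d(\delta_an)=a\,d(n),\qquad d(n^{-1})=d(n),\qquad d(nn')\leq\tau\big(d(n)+d(n')\big)
\end{equation*}
with a constant $\tau\geq1$. By a ball we mean a set $B(n,t)=\{x\in N\mid d(x^{-1}n)<t\}$, $t>0$. Its closure is compact, and both the ball and its closure have measure $\omega t^Q$, where $\omega=m(B(\id,1))$. For a Borel function $\phi\geq0$ and a measure $\nu$ on $N$, set
\begin{equation*}
\phi_a(n)=a^{-Q}\phi(\delta_{1/a}n),\qquad \nu\ast\phi(n)=\int_N\phi(x^{-1}n)\,d\nu(x).
\end{equation*}
Note that $m\ast\phi\equiv\int_N\phi\,dm$.

We fix $\beta>0$ once and for all. The generalized Poisson kernel $q=q_1$ and its dilates are
\begin{equation}\label{kernel}
q_a(n)=\frac{c_\beta\,a^{2\beta}}{\left(16a^2+8a\|X\|^2+d(n)^2\right)^{\rho+\beta}},\qquad n=(X,Z),
\end{equation}
where $c_\beta$ is chosen so that $\int_Nq\,dm=1$. As $\|X\|^2\leq d(n)$, the expression in parentheses lies between $\frac12(a+d(n))^2$ and $16(a+d(n))^2$. Hence
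\begin{equation}\label{size}
\frac{C^{-1}a^{2\beta}}{(a+d(n))^{Q+2\beta}}\leq q_a(n)\leq\frac{C\,a^{2\beta}}{(a+d(n))^{Q+2\beta}}.
\end{equation}
If $d(n)<\alpha a$, then $a+d(x)\leq\tau(1+\alpha)\big(a+d(x^{-1}n)\big)$ for every $x\in N$, and so
\begin{equation}\label{cone}
q_a(x^{-1}n)\leq\frac{C_\alpha\,a^{2\beta}}{(a+d(x))^{Q+2\beta}},\qquad x\in N,\quad d(n)<\alpha a.
\end{equation}

By Damek and Ricci \cite[Theorem 7.11]{DR}, each positive solution of $\mathcal Lu=(\beta^2-\rho^2)u$ on $S$ determines a unique constant $\kappa\geq0$ and a unique measure $\mu$ on $N$ with
\begin{equation}\label{rep}
a^{\beta-\rho}u(n,a)=\kappa a^{2\beta}+\mu\ast q_a(n),\qquad (n,a)\in S.
\end{equation}
This formula defines the \emph{boundary measure} $\mu$ of $u$, and we need their theorem for no other purpose.

\begin{definition}
Let $n_0\in N$ and $0\leq L<\infty$.
\begin{enumerate}
\item[i)] For $\alpha>0$, let $\Gamma_\alpha(n_0)=\{(n,a)\in S\mid d(n_0^{-1}n)<\alpha a\}$. A function $F$ on $S$ \emph{tends to $L$ in} $\Gamma_\alpha(n_0)$ if $F(n,a)\to L$ as $a\to0$ with $(n,a)\in\Gamma_\alpha(n_0)$. When this is so for all $\alpha>0$, we call $L$ the \emph{admissible limit} of $F$ at $n_0$.
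\item[ii)] We write $D\mu(n_0)=L$, and call $L$ the \emph{strong derivative} of the measure $\mu$ at $n_0$, if for each ball $B\subset N$
\begin{equation*}
\lim_{r\to0}\frac{\mu(n_0\delta_rB)}{m(n_0\delta_rB)}=L.
\end{equation*}
\end{enumerate}
\end{definition}

\section{Some auxiliary results}
The first lemma supplies all the compactness that we need. Its proof uses a weight whose rate of decay, $Q+\beta$, lies strictly between the rate of growth $Q$ of the measures and the rate of decay $Q+2\beta$ of the kernel.

\begin{lemma}\label{compact}
Let $\{\nu_j\}$ be measures on $N$ with $\nu_j(B(\id,t))\leq Mt^Q$ for all $j$ and all $t>0$. After passing to a subsequence, there is a measure $\nu$ with the following properties.
\begin{enumerate}
\item[(a)] For every ball $B$,
\begin{equation*}
\nu(B)\leq\liminf_{j\to\infty}\nu_j(B)\leq\limsup_{j\to\infty}\nu_j(B)\leq\nu(\overline B).
\end{equation*}
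\item[(b)] If $a>0$ and $n_j\to n$ in $N$, then $\nu_j\ast q_a(n_j)\to\nu\ast q_a(n)<\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $w=(1+d)^{-Q-\beta}$. By Tonelli's theorem,
\begin{equation*}
\int_Nw\,d\nu_j=(Q+\beta)\int_0^\infty\frac{\nu_j(B(\id,t))}{(1+t)^{Q+\beta+1}}\,dt\leq\frac{(Q+\beta)M}{\beta}.
\end{equation*}
So the measures $w\nu_j$ are bounded in the dual of the separable space $C_0(N)$, and a subsequence converges weak* to a finite measure, which we write as $w\nu$. In particular, $\int f\,d\nu_j\to\int f\,d\nu$ for $f\in C_c(N)$. Taking the supremum over $f$ with $0\leq f\leq\chi_B$, and the infimum over $f\geq\chi_{\overline B}$, we get (a).

For (b), the continuous functions $g_j(x)=q_a(x^{-1}n_j)/w(x)$ converge to $g(x)=q_a(x^{-1}n)/w(x)$ uniformly on compact sets. Since $a$ is fixed and $\{d(n_j)\}$ is bounded, \eqref{cone} bounds them all by one multiple of $(1+d)^{-\beta}$. Thus $g_j\to g$ in the norm of $C_0(N)$, and therefore $\int g_jw\,d\nu_j\to\int gw\,d\nu<\infty$. This is (b).
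\end{proof}

The next lemma will identify $\nu$ in both halves of the theorem. It assumes no growth condition on $\nu$, and no smoothness or pointwise decay of $\phi$.

\begin{lemma}\label{unique}
Let $\phi\geq0$ be a Borel function with $\int_N\phi\,dm=1$, and let $0\leq L<\infty$. If a measure $\nu$ satisfies $\nu\ast\phi_a(n)=L$ for all $(n,a)\in S$, then $\nu=Lm$.
\end{lemma}
\begin{proof}
For $0\leq f\in C_c(N)$, Tonelli's theorem and the substitution $n=x\,\delta_ay$ give
\begin{equation*}
L\int_Nf\,dm=\int_Nf\cdot(\nu\ast\phi_a)\,dm=\int_N\int_Nf(x\,\delta_ay)\,\phi(y)\,dm(y)\,d\nu(x).
\end{equation*}
The last integrand tends to $f(x)\phi(y)$ as $a\to0$, so $\int f\,d\nu\leq L\int f\,dm$ by Fatou's lemma. Hence $Lm=\nu+\sigma$ for a positive measure $\sigma$. Convolving with $\phi$ gives $L=L+\sigma\ast\phi$, and so $\sigma(N)=\int_N\sigma\ast\phi\,dm=0$.
\end{proof}

Our last lemma is the only place where the formula \eqref{kernel} matters beyond the estimate \eqref{size}.

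\begin{lemma}\label{analytic}
Let $\nu$ be a measure and $n$ a point of $N$ with $\nu\ast q(n)<\infty$. If $\nu\ast q_a(n)=L$ for all large $a$, then $\nu\ast q_a(n)=L$ for all $a>0$.
\end{lemma}
\begin{proof}
In the sector $\Sigma=\{z\in\C\setminus\{0\}\mid|\arg z|<\pi/4\}$, both $z$ and $z^2$ have positive real part. Hence, for $z\in\Sigma$ and $y=(X,Z)\in N$,
\begin{equation*}
\operatorname{Re}\left(16z^2+8z\|X\|^2+d(y)^2\right)\geq16\operatorname{Re}(z^2)+d(y)^2>0.
\end{equation*}
So \eqref{kernel}, with principal powers, defines $q_z(y)$ as a holomorphic function of $z\in\Sigma$. The same inequality and \eqref{size} give $|q_z(y)|\leq C_K\,q(y)$ for $z$ in a compact set $K\subset\Sigma$. It follows that $z\mapsto\int_Nq_z(x^{-1}n)\,d\nu(x)$ is holomorphic in $\Sigma$. It equals $L$ on a half line, and hence throughout $\Sigma$.
\end{proof}

\section{Main theorem}
We begin with a finite measure and the boundary point $\id$.

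\begin{theorem}\label{special}
Let $\mu$ be a finite measure on $N$, let $F(n,a)=\mu\ast q_a(n)$, and let $0\leq L<\infty$. Assume at least one of the following:
\begin{enumerate}
\item[(A)] $F$ tends to $L$ in $\Gamma_\theta(\id)$ for some $\theta>0$;
\item[(B)] $D\mu(\id)=L$.
\end{enumerate}
Then $D\mu(\id)=L$, and $F$ has admissible limit $L$ at $\id$.
\end{theorem}
\begin{proof}
For $r>0$ put $\mu_r(E)=r^{-Q}\mu(\delta_rE)$. The statement $D\mu(\id)=L$ means that $\mu_r(B)\to Lm(B)$ as $r\to0$, for every ball $B$. Also, a change of variables gives
\begin{equation}\label{scale}
\mu_r\ast q_a(n)=F(\delta_rn,ra).
\end{equation}

By \eqref{size}, $q_t\geq C^{-1}t^{-Q}$ on $B(\id,t)$, so that $t^{-Q}\mu(B(\id,t))\leq CF(\id,t)$. Thus either hypothesis makes $t^{-Q}\mu(B(\id,t))$ bounded for small $t$. As $\mu$ is finite, this quantity has a bound $M$ valid for all $t>0$, and then $\mu_r(B(\id,t))\leq Mt^Q$ for all $r,t>0$. Consequently every sequence $r_j\to0$ has a subsequence along which $\{\mu_{r_j}\}$ has a limit $\nu$ as in Lemma \ref{compact}. We claim that $\nu=Lm$.

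Assume (A), and fix $n\in N$. If $a>d(n)/\theta$, the points $(\delta_{r_j}n,r_ja)$ lie in $\Gamma_\theta(\id)$, so Lemma \ref{compact}(b) and \eqref{scale} give
\begin{equation*}
\nu\ast q_a(n)=\lim_{j\to\infty}F(\delta_{r_j}n,r_ja)=L.
\end{equation*}
By Lemma \ref{analytic}, $\nu\ast q_a(n)=L$ for all $a>0$. The claim follows from Lemma \ref{unique} with $\phi=q$.

Assume (B). For $n\in N$ and $0<t<a$, Lemma \ref{compact}(a) gives
\begin{equation*}
L\omega t^Q\leq\nu\big(\overline{B(n,t)}\big)\leq\nu(B(n,a))\leq L\omega a^Q.
\end{equation*}
Letting $t\to a$, we get $\nu(B(n,a))=L\omega a^Q$. This says that $\nu\ast\phi_a(n)=L$ for $\phi=\omega^{-1}\chi_{B(\id,1)}$, and the claim follows from Lemma \ref{unique} again.

Now let $B$ be a ball. Since $m(\overline B)=m(B)$, the claim and Lemma \ref{compact}(a) show that every sequence $r_j\to0$ has a subsequence along which $\mu_{r_j}(B)\to Lm(B)$. Hence $D\mu(\id)=L$.

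Finally, let $\alpha>0$ and $(n_j,r_j)\in\Gamma_\alpha(\id)$ with $r_j\to0$. The points $n_j'=\delta_{1/r_j}n_j$ lie in $B(\id,\alpha)$, so a subsequence of them converges to some $n'\in N$. Along a further subsequence, \eqref{scale}, the claim and Lemma \ref{compact}(b) give
\begin{equation*}
F(n_j,r_j)=\mu_{r_j}\ast q(n_j')\longrightarrow(Lm)\ast q(n')=L.
\end{equation*}
As the original sequence was arbitrary, $F$ tends to $L$ in $\Gamma_\alpha(\id)$.
\end{proof}

The general case differs from this one by a translation and an error of order $a^{2\beta}$.

\begin{theorem}[Ray and Sarkar]\label{main}
Let $\beta>0$, let $u$ be a positive solution of $\mathcal Lu=(\beta^2-\rho^2)u$ on $S$ with boundary measure $\mu$, and put $U(n,a)=a^{\beta-\rho}u(n,a)$. Let $n_0\in N$ and $0\leq L<\infty$.
\begin{enumerate}
\item[(i)] If $U$ tends to $L$ in $\Gamma_\theta(n_0)$ for some $\theta>0$, then $D\mu(n_0)=L$.
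\item[(ii)] If $D\mu(n_0)=L$, then $U$ has admissible limit $L$ at $n_0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\mu'(E)=\mu(n_0E)$, so that $\mu'\ast q_a(n)=\mu\ast q_a(n_0n)$, and let $\tilde\mu$ be the restriction of $\mu'$ to $B(\id,1)$. For any ball $B$ we have $\delta_rB\subset B(\id,1)$ when $r$ is small. Hence $D\mu(n_0)=L$ if and only if $D\tilde\mu(\id)=L$.

Let $(n,a)\in\Gamma_\alpha(\id)$, that is, $(n_0n,a)\in\Gamma_\alpha(n_0)$. For $d(x)\geq1$ we have $a+d(x)\geq\frac12(1+d(x))$, so $q_a(x^{-1}n)\leq C_\alpha a^{2\beta}q(x^{-1})$ by \eqref{cone} and \eqref{size}. Therefore, by \eqref{rep},
\begin{align*}
0\leq U(n_0n,a)-\tilde\mu\ast q_a(n)&=\kappa a^{2\beta}+\int_{\{d(x)\geq1\}}q_a(x^{-1}n)\,d\mu'(x)\\
&\leq\big(\kappa+C_\alpha\,\mu\ast q(n_0)\big)\,a^{2\beta},
\end{align*}
where $\mu\ast q(n_0)\leq u(n_0,1)<\infty$. So, for each $\alpha>0$, the function $U$ tends to $L$ in $\Gamma_\alpha(n_0)$ if and only if $\tilde\mu\ast q_a(n)$ tends to $L$ in $\Gamma_\alpha(\id)$. Both (i) and (ii) now follow from Theorem \ref{special}, applied to the finite measure $\tilde\mu$.
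\end{proof}

Combining the two parts, we recover \cite[Corollary 4.3]{RS}.

\begin{corollary}
In the setting of Theorem \ref{main}, if $U$ tends to $L$ in $\Gamma_\theta(n_0)$ for one $\theta>0$, then it does so for every $\theta>0$.
\end{corollary}

\begin{remark}
The argument applies without change to functions of the form $\kappa a^{2\beta}+\mu\ast q_a$ when $N=\R^l$, $\delta_ax=ax$, $d(x)=\|x\|$, $Q=2\rho=l$ and
\begin{equation*}
q_a(x)=c_\beta\,a^{2\beta}\left(a^2+\|x\|^2\right)^{-\rho-\beta}.
\end{equation*}
Indeed, \eqref{size} holds for this kernel, and so does the proof of Lemma \ref{analytic}. This covers the real hyperbolic spaces, which are discussed in \cite[Remark 4.4]{RS}. For $\beta=\frac12$ it gives Theorem \ref{euclid}.
\end{remark}

\end{document}
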